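# Radio Labeling Is Hard Even on Caterpillars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *radio labeling* of a connected graph of diameter $D$ gives integer labels to the vertices so that the labels of two vertices at distance $d\ge1$ differ by at least $D+1-d$. The *radio number* is the least possible difference between the largest and the smallest label. Chartrand, Erwin, Harary, and Zhang [Bull. ICA, 2001] introduced this parameter. Much of the subsequent work concerns trees, and in particular the question of which trees attain the lower bound of Liu [Discrete Math., 2008]. However, the complexity of computing the radio number of a tree has remained open.

We show that the problem is NP-complete on trees, and even on caterpillars of maximum degree four. We also show that it is NP-complete to decide whether a tree attains Liu's bound, even for trees of maximum degree three and pathwidth two. On the positive side, we prove that the problem on trees is FPT when parameterized by the diameter.

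## 1 Introduction

Radio labeling is a model of channel assignment due to Chartrand, Erwin, Harary, and Zhang [6]. The vertices of a connected graph $G$ are transmitters, and the closer two transmitters are, the further apart their channels must be. Formally, a *radio labeling* is a map $f\colon V(G)\to\{0,1,2,\dots\}$ such that
$$|f(u)-f(v)|\ \ge\ \operatorname{diam}(G)+1-d(u,v)\qquad\text{for all } u\ne v .$$
The *span* of $f$ is $\max f-\min f$. The *radio number* $\operatorname{rn}(G)$ is the minimum span of a radio labeling.

> **Radio Number**
>
> **Input:** A connected graph $G$ and an integer $\Lambda$.
>
> **Question:** Is $\operatorname{rn}(G)\le\Lambda$?

#### Known Results

On graphs of diameter two, radio labelings are exactly $L(2,1)$-labelings, so the problem is NP-complete by a theorem of Griggs and Yeh [10]. On trees, labeling problems with a fixed list of distance constraints can be easy or hard. For example, $L(2,1)$-labeling is polynomial [5], whereas $L(3,2)$-labeling [8] and $L(2,1,1)$-labeling [9] are NP-complete. These results do not cover radio labeling, which constrains every pair of vertices by an amount tied to the diameter.

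The radio number is known for paths [15], complete $m$-ary trees [13], many level-wise regular trees [11], and $N$-vertex graphs of diameter $N-2$ [4]. It is also known for several families of caterpillars [1, 2]. The main general tool is the bound of Liu [14]: a tree $T$ with $N$ vertices and diameter $D$ satisfies
$$\operatorname{rn}(T)\ \ge\ \operatorname{lb}(T):=(N-1)(D+1)+1-2\min_{r\in V(T)}\sum_{v\in V(T)}d(r,v).$$
If equality holds, $T$ is called a *lower bound tree*. Liu [14] and Bantva, Vaidya, and Zhou [1] characterized these trees by the existence of a suitable vertex ordering. Recently, Bantva and Vasoya [3] gave further sufficient conditions for equality and for strict inequality. To our knowledge, no polynomial algorithm and no hardness result was known, either for the radio number of trees or for recognizing lower bound trees.

#### Our Contributions

We settle both questions. The first result shows that hardness already appears for a path with at most two pendant vertices attached to each vertex.

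**Theorem 1.** *Radio Number is NP-complete even when restricted to caterpillars of maximum degree at most four. In particular, it is NP-complete on trees, on interval graphs, and on graphs of pathwidth one.*

The second result lowers the degree to three. This is best possible unless P = NP, as the radio number of paths is known [15].

**Theorem 2.** *Deciding whether $\operatorname{rn}(T)=\operatorname{lb}(T)$ is NP-complete even when $T$ is a tree of maximum degree three and pathwidth at most two.*

Thus, unless P = NP, lower bound trees have no characterization that can be tested in polynomial time.

Both reductions start from a numerical matching problem and store its integers as distances from a root. The main obstacle is that every vertex has to be labeled. A path that stores the integer $x$ also supplies vertices at all smaller distances, and these may combine into unintended solutions. Each reduction therefore has to use up these vertices exactly.

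The trees we construct have large diameter. Our last result shows that this cannot be avoided, in contrast with general graphs.

**Theorem 3.** *Radio Number on trees is FPT when parameterized by the diameter.*

Trees of diameter four already have unbounded neighborhood diversity, so the algorithm of Fiala, Gavenčiak, Knop, Koutecký, and Kratochvíl [7] for that parameter does not apply directly. We show that the constraints can be relaxed, without changing the optimum, until it does.

**Organization of the paper.** Section 2 fixes notation and states the two results that we use without proof. Sections 3, 4, and 5 prove Theorems 1, 2, and 3, respectively, and can be read independently.

## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$ and $x^+=\max\{x,0\}$.

#### Graph theory

A *caterpillar* is a tree consisting of a path, its *spine*, and pendant vertices attached to the spine. Throughout, $T$ is a tree with $N\ge2$ vertices and diameter $D$.

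We root $T$ either at a vertex or at the midpoint of an edge. The *depth* $L(v)$ is the distance of $v$ from the root, which is half of an odd integer in the second case. Let $\varphi(u,v)$ be the length of the common part of the paths from the root to $u$ and to $v$. Then $d(u,v)=L(u)+L(v)-2\varphi(u,v)$.

#### Complexity

A problem is *fixed-parameter tractable* (FPT) in a parameter $k$ if an instance $I$ can be solved in time $g(k)\,|I|^{O(1)}$ for a computable function $g$. Our reductions start from the following problem.

> **Distinct Numerical Matching with Target Sums (DNMTS)**
>
> **Input:** Pairwise distinct positive integers $x_1,\dots,x_n,y_1,\dots,y_n,z_1,\dots,z_n$ with $\sum x_j+\sum y_j=\sum z_j$.
>
> **Question:** Can the $x_j$ and the $y_j$ be renumbered so that $x_j+y_j=z_j$ for all $j$?

**Proposition 4** (Hulett, Will, and Woeginger [12]). *DNMTS is NP-complete even if the integers are written in unary.*

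Our algorithm uses the following special case of the result on uniform channel assignment in [7].

**Proposition 5** (Fiala et al. [7]). *Let a set $V$ be partitioned into $\tau$ types. For distinct $u,v\in V$, let $s(u,v)=s(v,u)\in[w]$ depend only on the types of $u$ and $v$. Deciding whether some $f\colon V\to\{0,\dots,\Lambda\}$ satisfies $|f(u)-f(v)|\ge s(u,v)$ for all $u\neq v$ is FPT in $\tau+w$.*

#### Radio labelings of trees

Spacing the labels $D$ apart gives a radio labeling of span $(N-1)D$. Hence the problems in Theorems 1 and 2 are in NP.

Define the *size* of a vertex by
$$p(v)=\tfrac{D+1}{2}-L(v).$$
An injective labeling $f$ orders the vertices as $v_1,\dots,v_N$ by increasing label. Two vertices *flank* each other if they are consecutive in this order. We define the *gaps* $\gamma_1,\dots,\gamma_{N-1}$ by
$$f(v_{t+1})-f(v_t)=p(v_t)+p(v_{t+1})+2\gamma_t .$$
Conversely, an order and a list of gaps define a labeling, up to translation, whenever the right-hand sides are positive integers. For $s<t$, the *space* between $v_s$ and $v_t$ is
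$$\sigma(v_s,v_t)=\sum_{s\le j<t}\gamma_j+\sum_{s<j<t}p(v_j).$$
The next observation rephrases the standard computation behind Liu's bound [14, 1, 2].

**Observation 6.** *An injective labeling $f$ is a radio labeling if and only if*
$$\sigma(v_s,v_t)\ge\varphi(v_s,v_t)\qquad\text{for all } s<t. \tag{1}$$
*In particular, the gaps of a radio labeling are non-negative. Moreover,*
$$\operatorname{span}(f)=2\sum_v p(v)-p(v_1)-p(v_N)+2\sum_t\gamma_t. \tag{2}$$

*Proof.* We have $f(v_t)-f(v_s)=p(v_s)+p(v_t)+2\sigma(v_s,v_t)$, while $D+1-d(v_s,v_t)=p(v_s)+p(v_t)+2\varphi(v_s,v_t)$. This gives (1). The first identity with $s=1$ and $t=N$ gives (2). ∎

## 3 NP-hardness on Caterpillars

This section proves Theorem 1.

#### Reduction

Take an instance of DNMTS and double all its integers, so that they are even. Let $M$ be the largest of them plus four, and let $U=4M-3$.

**Intervals and padding.** Define intervals $J_k=[l_k,r_k]$ for $k\in[n+U]$ by
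$$l_1=2,\qquad l_{k+1}=r_k+1,\qquad r_k-l_k=\begin{cases}z_k&\text{if }k\le n,\\ 1&\text{if }k>n.\end{cases}$$
Let $h=r_{n+U}$, so that $h>2U>2M+2$. For $c\in\{1,2\}$ we define sets $S_c,E_c$ and a function $\mu_c\colon[h]\to\{0,1,2\}$.

- Let $S_1=\{M-x_j:j\in[n]\}$ and $E_1=\{M+y_j:j\in[n]\}$. Both consist of even integers in $[4,2M-4]$. Let $\mu_1(i)=2$ for $3\le i\le 2M-1$, let $\mu_1(i)=1$ for $i\in\{2,2M,h-1\}$, and let $\mu_1(i)=0$ otherwise.
- Let $S_2=\{l_1,\dots,l_n\}$ and $E_2=\{r_1,\dots,r_n\}$. Let $\mu_2(i)=1$ if $i=l_k$ for some $k>n$, and let $\mu_2(i)=0$ otherwise.

The following properties hold for both values of $c$.

- **(P1)** We have $\mu_c(1)=\mu_c(h)=0$, $\mu_c(h-1)=1$, and $\sum_i\mu_c(i)=U$. Consecutive values of $\mu_c$ differ by at most one.
- **(P2)** The sets $S_c$ and $E_c$ are disjoint $n$-element subsets of $[2,h-2]$, and $\mu_c(i)=\mu_c(i-1)$ for all $i\in S_c\cup E_c$.

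**The spine.** The spine of $T$ is a path on $4h$ vertices. We root it at the midpoint of its central edge, which separates a left side from a right side. On each side we use the following names.

- For $i\in[h]$, the *inner spine vertex of value $i$* is the one at depth $i-\frac12$. The *outer spine vertex of value $i$* is the one at depth $2h-i+\frac12$.
- For $i\in[h-1]$, an *inner hair of value $i$* is a new pendant vertex attached to the inner spine vertex of value $i$. An *outer hair of value $i$* is a new pendant vertex attached to the outer spine vertex of value $i+1$.

We write $\operatorname{val}(v)$ for the value of $v$. *Class 1* consists of the left inner and the right outer vertices. *Class 2* consists of the right inner and the left outer vertices.

**The hairs.** For each $c\in\{1,2\}$, add to class $c$:

1. $1+\mu_c(i)-\mu_c(i-1)$ outer hairs of value $i$, for each $2\le i\le h-1$;
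2. one outer hair of value $i$, for each $i\in S_c$;
3. one inner hair and one outer hair of value $i$, for each $i\in E_c$.

This completes the caterpillar $T$. The outer spine vertices and the hairs from Step 1 are called *plain*. By (P1), class $c$ has one plain vertex of value $1$, and it has $2+\mu_c(i)-\mu_c(i-1)$ plain vertices of value $i$ for every $2\le i\le h$.

Let $I_c$ and $O_c$ be the sets of inner and outer vertices of class $c$. A superscript ${>}i$ restricts a set to its members of value greater than $i$. Telescoping gives, for $i\in[h-1]$,
$$|O_c|=2|I_c|-1,\qquad \lambda_c(i):=2|I_c^{>i}|-|O_c^{>i}|=\mu_c(i)+|E_c^{>i}|-|S_c^{>i}|. \tag{3}$$

**The budget.** The diameter of $T$ is $4h-1$, so $p(v)=2h-L(v)\ge\frac12$. Let $\alpha(v)$ be the depth of the spine vertex nearest to $v$. Let $\varepsilon(v)=1$ if $v$ is a hair, and $\varepsilon(v)=0$ otherwise. Then
$$\alpha(v)+p(v)=2h-\varepsilon(v). \tag{4}$$
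For distinct vertices on the same side, $\varphi(u,v)=\min\{\alpha(u),\alpha(v)\}$. For vertices on opposite sides, $\varphi(u,v)=0$.

An inner vertex $u$ has $\alpha(u)=\operatorname{val}(u)-\frac12<h<p(u)$. An outer vertex $v$ has $p(v)=\operatorname{val}(v)-\frac12<h<\alpha(v)$. For such $u$ and $v$, equation (4) gives
$$p(u)\ge\alpha(v)\iff \operatorname{val}(u)-\operatorname{val}(v)\le\varepsilon(v)-\varepsilon(u). \tag{5}$$
Let $F(v)=(h-p(v))^+$ and $G(v)=(h-\alpha(v))^+$. Thus $F$ is positive exactly on outer vertices, and $G$ is positive exactly on inner vertices. The reduction returns $T$ together with
$$\Lambda=\sum_v\bigl(2p(v)+F(v)-2G(v)\bigr)-2h .$$
This is an integer because the number of outer vertices is even.

#### Intuition for the correctness

The budget forces the order to consist of blocks of the form outer, inner, outer, apart from its two ends. The blocks come alternately from the two classes. Each outer vertex determines a segment that runs from its own value up to the value of the inner vertex in its block. Where two blocks meet, the two segments must have the same length.

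In class 2 the segments tile the intervals $J_k$, so at least $n+U$ of them have positive length. Class 1 can supply at most $n+U$ segments of positive length. Hence no $J_k$ is split. The $U$ unit intervals then use up all the freedom that the spine offers in class 1. What remains is to join $S_1$ to $E_1$ by segments of lengths $z_1,\dots,z_n$, and this is the DNMTS instance.

We first describe the labelings that meet the budget.

**Lemma 7.** *Every radio labeling of $T$ has span at least $\Lambda$. Equality holds if and only if the following conditions hold for all $t\in[N]$.*

- **(a)** *If $v_t$ is inner, then it is flanked only by outer vertices and the gaps next to it are zero. If also $t\in\{1,N\}$, then $v_t$ is a spine vertex.*
- **(b)** *If $v_t$ is outer and $t\in\{1,N\}$, then it is flanked by an outer vertex and the gap next to it is zero.*
- **(c)** *If $v_t$ is outer and $1<t<N$, then it is flanked by one inner vertex $u$ and one outer vertex, both on the side opposite to $v_t$, and $\gamma_{t-1}+\gamma_t=\operatorname{val}(u)-\operatorname{val}(v_t)$.*

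*Proof.* Let $\Gamma_t$ be the sum of the one or two gaps next to $v_t$. Let $G_t$ be the sum of $G$ over the one or two vertices flanking $v_t$. Both are non-negative. Put
$$\delta_t=\begin{cases}\Gamma_t+G_t-F(v_t)&\text{if }1<t<N,\\ \Gamma_t+G_t-F(v_t)+G(v_t)+h-p(v_t)&\text{if }t\in\{1,N\}.\end{cases}$$
Then
$$\sum_t\delta_t=2\sum_t\gamma_t+\sum_v\bigl(2G(v)-F(v)\bigr)+2h-p(v_1)-p(v_N).$$
By (2), the span equals $\Lambda+\sum_t\delta_t$. It suffices to show that $\delta_t\ge0$, with equality exactly under the condition stated for $v_t$.

Suppose $v_t$ is inner. Then $\delta_t=\Gamma_t+G_t$ for $1<t<N$, and (4) gives $\delta_t=\Gamma_t+G_t+\varepsilon(v_t)$ for $t\in\{1,N\}$. This yields (a). If $v_t$ is outer and $t\in\{1,N\}$, then $\delta_t=\Gamma_t+G_t$, which yields (b).

Now let $v=v_t$ be outer with $1<t<N$, so that $F(v)=h-p(v)$. Suppose a flanking vertex $u$ is on the same side as $v$. By (1) and $\alpha(v)>h$,
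$$\Gamma_t+G_t\ge\min\{\alpha(u),\alpha(v)\}+G(u)\ge h,$$
and hence $\delta_t\ge p(v)>0$.

Otherwise both flanking vertices $u,u'$ are on the opposite side. Name them so that $\alpha(u)\le\alpha(u')$, and write
$$\delta_t=\bigl[\Gamma_t+p(v)-\alpha(u)\bigr]+\bigl[\alpha(u)+G(u)-h\bigr]+G(u').$$
The first term is non-negative by (1) applied to $u$ and $u'$. The second is non-negative and vanishes exactly when $u$ is inner. The third is non-negative and vanishes exactly when $u'$ is outer. For inner $u$ we have $\alpha(u)-p(v)=\operatorname{val}(u)-\operatorname{val}(v)$. This yields (c). ∎

**Lemma 8.** *If the DNMTS instance is a Yes-instance, then $\operatorname{rn}(T)\le\Lambda$.*

*Proof.* Renumber the $x_j$ and $y_j$ so that $x_j+y_j=z_j$. This does not change $T$. In each class $c$, the elements of $S_c$ and $E_c$ can now be paired as $(s_j,e_j)$ with $e_j-s_j=z_j$. The pairs are $(M-x_j,M+y_j)$ in class 1 and $(l_j,r_j)$ in class 2.

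*Blocks.* We partition class $c$ into blocks, each containing one inner vertex.

- The inner hair of value $e_j$ is grouped with the outer hairs of values $e_j$ and $s_j$ from Steps 3 and 2.
- For $2\le i\le h$, the inner spine vertex of value $i$ is grouped with $\mu_c(i-1)$ plain vertices of value $i-1$ and $2-\mu_c(i-1)$ plain vertices of value $i$.
- The inner and outer spine vertices of value $1$ form the *end block*.

For $i\ge2$ this requires $\mu_c(i)+2-\mu_c(i-1)$ plain vertices of value $i$, which is exactly the number available. Since $\mu_c(1)=0$, only the end block requires a vertex of value $1$.

The *excess* of an outer vertex is the value of the inner vertex of its block minus its own value. We list each three-vertex block with its inner vertex in the middle, in either direction. We write $(a,b)_c$ for such a block of class $c$ whose first and last vertices have excess $a$ and $b$. Up to direction, the numbers of blocks are as follows.

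| | $(0,z_j)$ | $(0,1)$ | $(1,1)$ | $(0,0)$ |
|---|---|---|---|---|
| Class 1 | one for each $j$ | $3$ | $2M-3$ | $h-1-2M$ |
| Class 2 | one for each $j$ | $U$ | $0$ | $h-1-U$ |

*The order.* Since $U=4M-3$, the following chains use every three-vertex block exactly once:

- $(0,z_j)_1\,(z_j,0)_2$, once for each $j\in[n]$;
- $(0,1)_1\,(1,0)_2$, three times;
- $(0,0)_1\,(0,1)_2\,(1,1)_1\,(1,0)_2$, taken $2M-3$ times;
- $(0,0)_1\,(0,0)_2$, taken $h-1-U$ times.

Start with the end block of class 2, inner vertex first. Append all the chains. Finish with the end block of class 1, inner vertex last. The classes of the blocks alternate, so the vertices alternate between the two sides.

Where two blocks meet, the two outer vertices have the same excess, and we take this number as the gap between them. All other gaps are zero. Each size is half of a positive odd integer, so this defines an integer labeling.

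*Verification.* If $t-s$ is odd, then $v_s$ and $v_t$ are on opposite sides and (1) is trivial.

Let $t-s=2$. Suppose the middle vertex $v$ is outer, and let $u\in\{v_s,v_t\}$ be the inner vertex of its block. Then
$$\sigma(v_s,v_t)=p(v)+\operatorname{val}(u)-\operatorname{val}(v)=\alpha(u)\ge\varphi(v_s,v_t).$$
Suppose instead that the middle vertex $u$ is inner. Then $\sigma(v_s,v_t)=p(u)$, so we need an outer vertex $v$ in its block for which the inequalities in (5) hold. If $u$ is a hair, take the outer hair of excess $0$. If $u$ is on the spine and its block has a vertex of excess $0$, take that vertex. Otherwise both outer vertices have excess $1$. They have the same value and side, so at least one is a hair, and we take it.

Finally, let $t-s\ge4$, and put $a=v_{s+1}$ and $b=v_{s+3}$. The previous case and (4) give
$$\sigma(v_s,v_t)\ge p(a)+p(b)+\min\{\alpha(a),\alpha(b)\}\ge 2h-\tfrac12\ge\varphi(v_s,v_t).$$
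Thus we have a radio labeling. It satisfies the conditions of Lemma 7, so its span is $\Lambda$. ∎

**Lemma 9.** *If $\operatorname{rn}(T)\le\Lambda$, then the DNMTS instance is a Yes-instance.*

*Proof.* Take an optimal radio labeling. It satisfies conditions (a)–(c) of Lemma 7.

*The two ends.* Let $I=I_1\cup I_2$ and $O=O_1\cup O_2$, and suppose that exactly $q$ of $v_1,v_N$ are inner. Counting the flanking inner–outer pairs in two ways gives $2|I|-q=|O|-(2-q)$. By (3), $|O|=2|I|-2$, so $q=2$.

Hence (c) applies to every outer vertex $v$. It is flanked by an inner vertex of its own class, which we call its *server*, and by an outer vertex of the other class, which we call its *mate*. Define the *excess* of $v$ as the value of its server minus $\operatorname{val}(v)$. By (a) and (c), the excess equals the gap between $v$ and its mate. Therefore excesses are non-negative, and

$$\text{the two classes have the same multiset of excesses.} \tag{6}$$

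*Segments.* The *segment* of an outer vertex $v$ is the real interval from $\operatorname{val}(v)$ to the value of its server. We call it *proper* if its length, which is the excess of $v$, is positive.

Each of $v_1,v_N$ serves one vertex, and every other inner vertex serves two. Since $|O_c|=2|I_c|-1$, class $c$ contains exactly one of $v_1,v_N$. Call it $w_c$.

Fix $i\in[h-1]$. Every vertex of $O_c^{>i}$ is served by a vertex of $I_c^{>i}$. The other vertices served by $I_c^{>i}$ are exactly those of class $c$ whose segments contain $[i,i+1]$. Their number is $\lambda_c(i)$ if $\operatorname{val}(w_c)\le i$, and $\lambda_c(i)-1$ otherwise. By (3), (P1), and (P2), $\lambda_c(1)=0$, which forces $\operatorname{val}(w_c)=1$. Consequently, for all $i\in[h-1]$,

$$\text{exactly }\lambda_c(i)\text{ segments of class }c\text{ contain }[i,i+1]. \tag{7}$$

*Class 2 has at least $n+U$ proper segments.* By (3), $\lambda_2(i)=1$ if $[i,i+1]$ lies in some $J_k$, and $\lambda_2(i)=0$ otherwise. So the proper segments of class 2 tile the pairwise disjoint intervals $J_1,\dots,J_{n+U}$. There are at least $n+U$ of them, with equality only if they are these intervals.

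*Class 1 has at most $n+U$ proper segments.* An inner hair $u$ is not an end of the order, by (a). It serves two vertices on the same side, and the space between them is $p(u)$. By (1), one of them, say $v$, has $\alpha(v)\le p(u)$. By (5), the excess of $v$ is at most $\varepsilon(v)-1\le0$, and so it is zero. Hence the $n$ inner hairs of class 1 account for at most $n$ proper segments.

The inner spine vertex of value $1$ accounts for none. By (7), the inner spine vertex of value $i+1$ accounts for at most $\min\{2,\lambda_1(i)\}$. This is at most $\mu_1(i)$. Indeed, if $\mu_1(i)<2$, then $i\le2$ or $i\ge2M$, so $|E_1^{>i}|=|S_1^{>i}|$ and $\lambda_1(i)=\mu_1(i)$. The total is therefore at most $n+\sum_i\mu_1(i)=n+U$.

*Extracting the matching.* By (6), both bounds are attained. Thus the proper segments of class 1 consist of $U$ unit segments and $n$ *long* segments, of lengths $z_1,\dots,z_n\ge2$.

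We claim that at most $\mu_1(i)$ of the unit segments equal $[i,i+1]$. If $i+1\notin E_1$, the only possible server is the spine vertex of value $i+1$, and the bound was shown above. If $i+1\in E_1$, then $i$ is odd and $M<i<2M-4$. In this case class 1 has exactly $2=\mu_1(i)$ outer vertices of value $i$. This proves the claim. Since $\sum_i\mu_1(i)=U$, equality holds for every $i$.

By (3) and (7), exactly $|E_1^{>i}|-|S_1^{>i}|$ long segments contain $[i,i+1]$. When we pass from $[i-1,i]$ to $[i,i+1]$, this count rises by one if $i\in S_1$ and falls by one if $i\in E_1$. So a long segment starts at every point of $S_1$, and a long segment ends at every point of $E_1$.

There are only $n$ long segments, so they match $S_1$ bijectively with $E_1$. The segment $[M-x_j,M+y_k]$ has length $x_j+y_k$, and the lengths are $z_1,\dots,z_n$. This is a solution of the DNMTS instance. ∎

By (P1) and (P2), each side has at most two outer hairs and at most one inner hair of any given value. Hence $T$ has maximum degree at most four. It has $6(h+n)-2$ vertices, and $h=1+n+\sum_j z_j+2U$, so it can be built in time polynomial in the unary input. Together with Proposition 4 and Lemmas 8 and 9, this proves Theorem 1.

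## 4 NP-hardness of Recognizing Lower Bound Trees

This section proves Theorem 2. Notation introduced in Section 3 is no longer in force.

#### Reduction

Take an instance of DNMTS, and let $M$ be its largest integer plus one, so that $n<M$. Add $4M$ to every $x_j$, add $6M$ to every $y_j$, and add $10M$ to every $z_j$. This gives an equivalent instance with
$$4M<x_j<5M,\qquad 6M<y_j<7M,\qquad 10M<z_j<11M. \tag{8}$$
Put $B=11M$, $m=B-1+n$, and $R=B+m$.

**The three branches.** The tree $T$ has a root vertex $r$ with three paths hanging from it:

- $X_{R-1},\dots,X_1$, where $X_i$ has depth $R-i$;
- $Y_{R-1},\dots,Y_2$, where $Y_i$ has depth $R-i$;
- $A_1,\dots,A_R$, where $A_i$ has depth $i$.

We write $\mathcal X,\mathcal Y,\mathcal A$ for the corresponding components of $T-r$, including the vertices added below.

**Encoding the integers.** For each $j\in[n]$, attach four pendant vertices: $\hat x_j$ to $X_{x_j+1}$, $\hat y_j$ to $Y_{y_j+1}$, $\hat z_j$ to $Y_{z_j+1}$, and $a_j$ to $A_{z_j}$. Set $b_j=z_j$. For $n<j\le m$, set $b_j=m+1-j$ and write $a_j=A_{b_j}$. Thus $a_{n+1},\dots,a_m$ are $A_{B-1},\dots,A_1$.

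**The separators.** Attach one pendant vertex to each of $A_{B+1},\dots,A_{R-1}$. Let $H$ consist of these pendant vertices and $A_B,\dots,A_R$, so that $|H|=2m$. Finally, hang a path $H'$ of $m$ new vertices from $A_B$. The $3m$ vertices of $H\cup H'$ are the *separators*.

The diameter of $T$ is $2R-1$, so $p(v)=R-L(v)\ge0$. The vertices $X_i$ and $Y_i$ have size $i$, and $\hat x_j,\hat y_j,\hat z_j$ have sizes $x_j,y_j,z_j$.

We have $|\mathcal A|=4m$, $|\mathcal X|=2m$, $|\mathcal Y|=2m+n-1$, and $N=8m+n$. No branch has more than $N/2$ vertices, so no step away from $r$ decreases the sum of distances to all vertices. Hence $r$ attains the minimum in the definition of $\operatorname{lb}(T)$, and (2) becomes
$$\operatorname{span}(f)=\operatorname{lb}(T)+\bigl(L(v_1)+L(v_N)-1\bigr)+2\sum_t\gamma_t. \tag{9}$$

#### Intuition for the correctness

By (9), a labeling that attains the bound has no positive gap. The space needed between successive vertices of $\mathcal A$ must therefore be filled by vertices of $\mathcal X\cup\mathcal Y$. We view these spaces as bins and the vertices that fill them as items. Each $a_j$ with $j<m$ creates two bins of size $b_j$. The bins created by the path vertices of $\mathcal A$ and by the separators absorb exactly the path vertices of $\mathcal X\cup\mathcal Y$. Of the two bins created by a pendant vertex $a_j$, one absorbs $\hat z_j$ and the other has to be filled by a pair $\hat x,\hat y$.

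**Lemma 10.** *If the DNMTS instance is a Yes-instance, then $\operatorname{rn}(T)=\operatorname{lb}(T)$.*

*Proof.* Renumber so that $x_j+y_j=z_j$. The order starts with $r$ and continues with $m$ rounds. Round $j$ is
$$h_j,\ P_j,\ h_j',\ Q_j,\ h_j'',\ \xi_j,\ \eta_j,\ a_j,\ \zeta_j .$$
The vertices $h_j$ and $h_j''$ together run through $H$, and the vertices $h_j'$ run through $H'$. We set $P_j=X_{B-1+j}$ and $Q_j=Y_{R-j}$.

For $j\le n$ we set $(\xi_j,\eta_j,\zeta_j)=(\hat x_j,\hat y_j,\hat z_j)$. For $j>n$ we set $\xi_j=X_{b_j}$ and $\zeta_j=Y_{b_j}$, and we omit $\eta_j$. In round $m$ we also omit $\zeta_m$. Omitted vertices count as having size zero.

This lists every vertex once and ends with $A_1$. Set all gaps to zero. Of any two consecutive vertices, one has positive size, so we obtain a labeling. By (9), its span is $\operatorname{lb}(T)$.

It remains to check (1) when $u$ precedes $v$ and both lie in the same branch. We always have $\varphi(u,v)\le\min\{L(u),L(v),R-1\}$. We also use the following facts.

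1. We have $p(P_j),p(Q_j)\ge B$ and $p(P_j)+p(Q_j)\ge R$. Hence $p(Q_j)\ge L(P_j)$ and $p(P_j)\ge L(Q_j)$.
2. We have $p(\xi_j)+p(\eta_j)=b_j$ and $p(a_j)+b_j\ge R-1$. For $j<m$, we have $p(\zeta_j)=b_j$.

*Pairs in $\mathcal A$.* If one of the two vertices is $a_j$, then $\varphi(u,v)\le b_j$, and either $\xi_j,\eta_j$ or $\zeta_j$ lies between them. Two separators from different rounds have some $\xi_j,\eta_j,a_j$ between them, of total size at least $R-1$. The separators $h_j$ and $h_j''$ have both $P_j$ and $Q_j$ between them. In the remaining pairs, one separator is in $H$ and the other is in $H'$. Then $\varphi(u,v)=B$, and $P_j$ or $Q_j$ lies between them.

*Pairs in $\mathcal X$.* If $u=P_j$, then $Q_j$ lies between $u$ and $v$, and $p(Q_j)\ge L(u)$. If $u=\xi_j$, then $j<m$, and $a_j,\zeta_j$ lie between them, of total size at least $R-1$.

*Pairs in $\mathcal Y$.* There are three cases.

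- Let $u=Q_j$. If $j\le n$, then $\xi_j$ lies between $u$ and $v$, and $p(\xi_j)>n\ge L(u)$. If $j>n$, then $\xi_j,a_j$ lie between them, of total size at least $R-1$.
- Let $u=\eta_j$. If $v=\zeta_j$, then $\varphi(u,v)=R-z_j-1=p(a_j)$. Otherwise $a_j,\zeta_j$ lie between them, of total size at least $R-1$.
- Let $u=\zeta_j$. If $v=Q_{j+1}$, then $P_{j+1}$ lies between them and $p(P_{j+1})\ge L(v)$. Otherwise both $P_{j+1}$ and $Q_{j+1}$ lie between them.

In every case $\sigma(u,v)\ge\varphi(u,v)$. ∎

**Lemma 11.** *If $\operatorname{rn}(T)=\operatorname{lb}(T)$, then the DNMTS instance is a Yes-instance.*

*Proof.* Take an optimal radio labeling. By (9), all gaps are zero and, after reversing the order if necessary, $v_1=r$ and $L(v_N)=1$.

Call the vertices of $\mathcal X\cup\mathcal Y$ *items*, and give item $v$ the positive *weight* $\min\{p(v),B\}$. Since $\sum x_j+\sum y_j=\sum z_j$, the total weight is
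$$W=2mB+2\sum_{i=1}^{B-1}i-1+2\sum_{j=1}^nz_j=2mB+2\sum_{j=1}^m b_j-1 .$$

Let $u_1,\dots,u_{4m}$ be the vertices of $\mathcal A$ in the order of their labels. For $i<4m$, *bin $i$* is the set of items between $u_i$ and $u_{i+1}$. Let $W_i$ be its weight.

Put $\kappa_i=b_j$ if $u_i=a_j$, and $\kappa_i=B$ if $u_i$ is a separator. The path from $r$ to $u_i$ contains $A_{\kappa_i}$. By (1), the sizes in bin $i$ therefore sum to at least $\min\{\kappa_i,\kappa_{i+1}\}$. This number is at most $B$, so capping the sizes at $B$ preserves the inequality. Hence
$$W_i\ \ge\ \min\{\kappa_i,\kappa_{i+1}\}\ \ge\ \kappa_i+\kappa_{i+1}-B. \tag{10}$$
Summing, and using $\sum_i\kappa_i=3mB+\sum_jb_j$, we obtain
$$\sum_iW_i\ \ge\ W+(B-\kappa_1)+1-\kappa_{4m}. \tag{11}$$

If $v_N$ were an item, it would have weight $B$ and lie in no bin. Then $\sum_iW_i\le W-B$, contradicting (11). So $v_N=A_1$ and $\kappa_{4m}=1$. As $\sum_iW_i\le W$, it follows that $\kappa_1=B$, that every item lies in a bin, and that equality holds throughout (10).

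In particular, every bin has a separator at one of its ends. Thus each $a_j$ with $j<m$ borders two bins of weight $b_j$, and $a_m$ borders one bin of weight $1$. All these bins are distinct, and the other $2m$ bins have weight $B$.

Let $C$ be the multiset consisting of $1,2,2,3,3,\dots,B-1,B-1$, of $2m$ copies of $B$, and of $z_1,\dots,z_n$. The bin weights are $C$ together with a further copy of $z_1,\dots,z_n$. The weights of the items other than the $\hat x_j$ and $\hat y_j$ form exactly $C$.

We cancel $C$ one element at a time. Take one of these items and a bin of the same weight. If the item is in that bin, it is alone there. Otherwise exchange the item with the entire content of the bin, which changes no bin weight. Then discard the item and the bin. This step modifies only the partition into bins, which need not correspond to a labeling any more.

At the end, the integers $x_1,\dots,x_n,y_1,\dots,y_n$ are partitioned into parts with sums $z_1,\dots,z_n$. By (8), each part consists of one $x_j$ and one $y_k$. ∎

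The tree $T$ can be built in time polynomial in the unary input. Since the input integers are distinct and satisfy (8), its maximum degree is three. Deleting the path from $X_1$ to $A_R$ leaves only caterpillars, each attached to a single vertex of that path. Caterpillars have pathwidth at most one, so $T$ has pathwidth at most two. Together with Proposition 4 and Lemmas 10 and 11, this proves Theorem 2.

## 5 Parameterizing by Diameter

This section proves Theorem 3. Root $T$ at any vertex, so that all depths are at most $D$. We regard each vertex as its own ancestor. Let $T_y$ be the set of descendants of $y$, and let $n_\ell(y)$ be the number of vertices of depth $\ell$ in $T_y$.

Let $K$ be a set of vertices that contains the root and is closed under taking ancestors. Let $\varphi_K(u,v)$ be the depth of the deepest common ancestor of $u$ and $v$ that belongs to $K$. For $u\ne v$, put
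$$s_K(u,v)=\max\{1,\ D+1-L(u)-L(v)+2\varphi_K(u,v)\}.$$
Since $\varphi_K\le\varphi$, we have $s_K(u,v)\in[D]$. A *$K$-labeling* is an integer labeling with $|f(u)-f(v)|\ge s_K(u,v)$ for all $u\neq v$. We start with $K=V(T)$, for which the $K$-labelings are the radio labelings, and then shrink $K$. The tree itself never changes.

For every vertex $z$ and every $\ell\in[D]$, *mark* the $2D^2$ children $y$ of $z$ with the largest values $n_\ell(y)$, breaking ties arbitrarily. If $z$ has fewer children, mark them all.

**Reduction Rule 5.1.** If $K$ contains an unmarked vertex $y$ other than the root, replace $K$ by $K'=K\setminus T_y$.

**Lemma 12.** *Reduction Rule 5.1 does not change the minimum span of a $K$-labeling.*

*Proof.* Since $s_{K'}\le s_K$, every $K$-labeling is a $K'$-labeling.

Conversely, take a $K'$-labeling. Call two distinct vertices *close* if their labels differ by less than $D$. Labels are distinct, so every vertex is close to at most $2D-2$ others. The functions $s_K$ and $s_{K'}$ differ only on pairs inside $T_y$. It therefore suffices to permute the labels so that we still have a $K'$-labeling and no two vertices of $T_y$ are close.

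List $T_y$ as $u_1,u_2,\dots$ in non-decreasing order of $n_{L(u_i)}(y)$. Suppose that no two of $u_1,\dots,u_{i-1}$ are close. Let $u=u_i$, $\ell=L(u)$, and $q=n_\ell(y)\ge1$. The vertices $u_1,\dots,u_i$ have at most $D$ different depths, and each of these depths occurs at most $q$ times in $T_y$. Hence $i\le Dq$.

As $y$ is unmarked, it has $2D^2$ siblings $y'$ with $n_\ell(y')\ge q$. For at least $2D^2-2D+2$ of them, no vertex of $T_{y'}$ is close to $u$. Their subtrees contain at least $(2D^2-2D+2)q$ vertices of depth $\ell$. At most $(2D-2)Dq$ vertices are close to one of $u_1,\dots,u_{i-1}$. So there are a sibling $y'$ and a vertex $w\in T_{y'}$ of depth $\ell$ such that

- no vertex of $T_{y'}$ is close to $u$, and
- none of $u_1,\dots,u_{i-1}$ is close to $w$.

Exchange the labels of $u$ and $w$. Now no two of $u_1,\dots,u_i$ are close.

We check that the result is a $K'$-labeling. The label difference of $u$ and $w$ is unchanged. Let $x\notin\{u,w\}$. The ancestors of $u$ in $K'$ are exactly the ancestors of the common parent of $y$ and $y'$. Therefore $s_{K'}(u,x)\le s_{K'}(w,x)$, with equality if $x\notin T_{y'}$. This shows that the constraint between $u$ and $x$ holds, and so does the constraint between $w$ and $x$ when $x\notin T_{y'}$. If $x\in T_{y'}$, then the new label of $w$ differs from that of $x$ by at least $D$, which suffices. Induction on $i$ completes the proof. ∎

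*Proof of Theorem 3.* Apply Reduction Rule 5.1 exhaustively, which takes polynomial time. Afterwards each vertex has at most $2D^3$ children in $K$, so $|K|\le(D+1)(2D^3)^D$.

Define the type of a vertex as the pair consisting of its depth and its deepest ancestor in $K$. There are at most $(D+1)|K|$ types, and $s_K(u,v)\in[D]$ depends only on the types of $u$ and $v$. By Proposition 5, we can decide in FPT time whether a $K$-labeling of span at most $\Lambda$ exists. By Lemma 12, this is the case if and only if $\operatorname{rn}(T)\le\Lambda$. ∎

## 6 Conclusion

We showed that Radio Number is NP-complete on caterpillars of maximum degree four, and that recognizing lower bound trees is NP-complete for trees of maximum degree three and pathwidth two. We also showed that the problem on trees is FPT in the diameter.

The two hardness results leave their common special case open: *Can the radio number of a caterpillar of maximum degree three be computed in polynomial time?* Our reduction places about one hair per outer spine vertex and stores the instance in the deviations from this average, so it needs vertices with two hairs. It would also be interesting to determine the complexity on spiders, and to find an approximation scheme for trees or rule one out.

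## References

1. D. Bantva, S. Vaidya, and S. Zhou. Radio number of trees. *Discrete Applied Mathematics* 217 (2017), 110–122.
2. D. Bantva, S. Vaidya, and S. Zhou. Radio labelling of two-branch trees. arXiv:2201.12582.
3. D. Bantva and P. Vasoya. Optimal radio labelings of trees. arXiv:2612.47044.
4. K. Benson, M. Porter, and M. Tomova. The radio numbers of all graphs of order $n$ and diameter $n-2$. arXiv:1206.6327.
5. G. J. Chang and D. Kuo. The $L(2,1)$-labeling problem on graphs. *SIAM Journal on Discrete Mathematics* 9 (1996), 309–316.
6. G. Chartrand, D. Erwin, F. Harary, and P. Zhang. Radio labelings of graphs. *Bulletin of the Institute of Combinatorics and its Applications* 33 (2001), 77–85.
7. J. Fiala, T. Gavenčiak, D. Knop, M. Koutecký, and J. Kratochvíl. Fixed parameter complexity of distance constrained labeling and uniform channel assignment problems. arXiv:1507.00640.
8. J. Fiala, P. A. Golovach, and J. Kratochvíl. Computational complexity of the distance constrained labeling problem for trees. In *Proceedings of ICALP 2008*.
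9. J. Fiala, P. A. Golovach, J. Kratochvíl, B. Lidický, and D. Paulusma. Distance three labelings of trees. *Discrete Applied Mathematics* 160 (2012), 764–779.
10. J. R. Griggs and R. K. Yeh. Labelling graphs with a condition at distance 2. *SIAM Journal on Discrete Mathematics* 5 (1992), 586–595.
11. V. Halász and Zs. Tuza. Distance-constrained labeling of complete trees. *Discrete Mathematics* 338 (2015), 1398–1406.
12. H. Hulett, T. G. Will, and G. J. Woeginger. Multigraph realizations of degree sequences: Maximization is easy, minimization is hard. *Operations Research Letters* 36 (2008), 594–596.
13. X. Li, V. Mak, and S. Zhou. Optimal radio labellings of complete $m$-ary trees. *Discrete Applied Mathematics* 158 (2010), 507–515.
14. D. D.-F. Liu. Radio number for trees. *Discrete Mathematics* 308 (2008), 1153–1164.
15. D. D.-F. Liu and X. Zhu. Multilevel distance labelings for paths and cycles. *SIAM Journal on Discrete Mathematics* 19 (2005), 610–621.
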